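\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\vphi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Op}{{\rm Op}}
\newcommand{\Av}{{\rm Av}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}

\begin{document}

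\title{{\bf Growth of Sobolev norms for Schr\"odinger equations with sublinear dispersion: a proof by approximate first integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
We give a short proof of a theorem of Montalto on the equation $\pa_t u=\ii\big(V(\omega t,x)|D|^M+\cW(\omega t)\big)u$ on the circle, where $0<M\le1$ and $\cW$ has order less than $M$: for non-resonant frequencies $\omega$, all Sobolev norms of the solutions are $O(|t|^\eta)$ for every $\eta>0$. Instead of reducing the equation to constant coefficients, we construct an elliptic operator which is conserved up to an error of arbitrarily negative order. It comes from a finite sum of commutators, produced by one induction for all $M$. For $M=1$ a transport equation has to be solved first. We do this one frequency at a time, and obtain the measure of the admissible frequencies from a max-min formula. Only textbook facts on pseudo-differential operators are quoted without proof.

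\tableofcontents

\section{Introduction and main result}

We study the long time behaviour of the Cauchy problem
\begin{equation}\label{cauchy}
\pa_t u=\ii\cV(\omega t)[u],\qquad u(t_0)=u_0,\qquad x\in\T:=\R/(2\pi\Z),
\end{equation}
where $\omega$ belongs to a bounded Borel set $\Omega\subset\R^\nu$ and
\begin{equation}\label{defV}
\cV(\vphi)=V(\vphi,x)|D|^M+\cW(\vphi),\qquad \vphi\in\T^\nu,\quad D:=-\ii\pa_x,\quad 0<M\le1 .
\end{equation}
The operator $\cV(\vphi)$ is self-adjoint and $\cW$ is of lower order. Montalto \cite{Mon} proved that, under non-resonance conditions on $\omega$, for all $s\geq 0$ and $\eta>0$
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\le C(s,\eta)\,(1+|t-t_0|)^\eta\,\|u_0\|_{H^s},\qquad t\in\R .
\end{equation}
Our aim is to give a simpler proof of this result.

For the Laplacian on a torus with a smooth time dependent potential, the bound \eqref{growth} is due to Bourgain \cite{Bou1,Bou2}, and Delort \cite{Del} extended it to Zoll manifolds. Unbounded perturbations were treated by Maspero and Robert \cite{MR} and by Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR}. The latter paper includes quasi-periodic perturbations of order less than one of certain operators of order one. Perturbations of maximal order with $M>1$ are studied in \cite{Mon1}. For small quasi-periodic perturbations one can often go further and prove reducibility. This is done in \cite{FGMP,BLM} for transport equations and in \cite{SL} for a relativistic Schr\"odinger equation.

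The proof in \cite{Mon}, like the one in \cite{BGMR}, conjugates the equation to a normal form by a sequence of flows of pseudo-differential operators. One has to construct these flows, prove Egorov type theorems for them, and preserve the Hamiltonian structure at each step. For $M=1$ the proof also uses the KAM theorem with parameters of \cite{FGMP}. The argument below uses none of these tools. It replaces the normal form by a weaker statement, Theorem \ref{thm:integral}, which still implies \eqref{growth} and whose proof is mostly algebraic.

We now fix the notation. We write $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$ and $\|u\|_{H^s}^2:=\sum_{\xi\in\Z}\langle\xi\rangle^{2s}|\widehat u(\xi)|^2$.

\begin{definition}[{\bf Symbols}]
$S^m$ is the space of smooth functions $a:\T^\nu\times\T\times\R\to\C$ such that $\langle\xi\rangle^{n-m}\pa_{\vphi,x}^{k}\pa_\xi^n a$ is bounded for all $k$ and $n$.
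\end{definition}

\begin{definition}[{\bf Operators}]
$OPS^m$ is the space of the families of operators
$$
\Op(a)(\vphi)[u](x):=\sum_{\xi\in\Z}a(\vphi,x,\xi)\,\widehat u(\xi)\,e^{\ii x\xi},\qquad a\in S^m,
$$
and $OPS^{-\infty}:=\bigcap_m OPS^m$. An element of $OPS^m$ is \emph{elliptic} if it has a symbol with $|a|\ge c|\xi|^m$ for some $c>0$ and all large $|\xi|$, uniformly in $(\vphi,x)$.
\end{definition}

The formula $A=B+OPS^m$ means that $A-B\in OPS^m$. As usual $|D|^M=\Op(\chi(\xi)|\xi|^M)$, where $\chi$ is smooth, $\chi=0$ for $|\xi|\le\frac12$ and $\chi=1$ for $|\xi|\ge1$. The hypotheses are those of \cite{Mon}.
\begin{itemize}
\item[${\bf (H1)}$] $\cV(\vphi)$ is self-adjoint in $L^2(\T)$ for every $\vphi\in\T^\nu$.
\item[${\bf (H2)}$] $\cW\in OPS^{M-\fe}$ for some $\fe>0$.
\item[${\bf (H3)_{M<1}}$] $V\in\mathcal C^\infty(\T^{\nu+1},\R)$ and $\inf V>0$.
\item[${\bf (H3)_{M=1}}$] $V=1+\e P$, with $\e\in(0,1)$ and $P\in\mathcal C^\infty(\T^{\nu+1},\R)$.
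\end{itemize}
For $\gamma\in(0,1)$ and $\tau>\nu$ we set
$$
DC(\gamma,\tau):=\big\{\omega\in\Omega:\ |\omega\cdot\ell|\ge\gamma|\ell|^{-\tau}\ \ \forall\ell\in\Z^\nu\setminus\{0\}\big\}.
$$
The next two statements are the main theorems of \cite{Mon}.

\begin{theorem}[{\bf The case $0<M<1$}]\label{thm:sub}
Assume ${\bf (H1)}$, ${\bf (H2)}$, ${\bf (H3)_{M<1}}$ and let $\omega\in DC(\gamma,\tau)$. For all $s\ge0$, $t_0\in\R$ and $u_0\in H^s(\T)$, problem \eqref{cauchy} has a unique solution $u\in\mathcal C^0(\R,H^s(\T))$. It satisfies \eqref{growth} for every $\eta>0$, with a constant independent of $t_0$ and $u_0$.
\end{theorem}

\begin{theorem}[{\bf The case $M=1$}]\label{thm:one}
Assume ${\bf (H1)}$, ${\bf (H2)}$, ${\bf (H3)_{M=1}}$. There are $\delta_0\in(0,1)$ and $C_0>0$, depending only on $\nu,\tau,\Omega,P$, with the following property. If $\e\gamma^{-1}\le\delta_0$, there is a Borel set $\Omega_{\gamma,\tau}\subseteq\Omega$ such that
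$$
|\Omega\setminus\Omega_{\gamma,\tau}|\le C_0\gamma
$$
and the conclusion of Theorem \ref{thm:sub} holds for every $\omega\in\Omega_{\gamma,\tau}$.
\end{theorem}

\begin{remark}
The set $\Omega_{\gamma,\tau}$ is defined in \eqref{defOmega}, and it contains the set used in \cite{Mon} (Remark \ref{rem:compare}). The boundedness of $\Omega$, which is implicit in \cite{Mon}, is needed only for the measure estimate.
\end{remark}

We regard the elements of $OPS^m$ as operators on $\mathcal C^\infty(\T^\nu\times\T)$ and introduce
$$
\cK:=\omega\cdot\pa_\vphi-\ii\cV .
$$
For $A\in OPS^m$, the commutator $[\cK,A]=(\omega\cdot\pa_\vphi A)-\ii[\cV,A]$ is the derivative of the observable $A$ along the evolution. Both theorems follow from the next one.

\begin{theorem}[{\bf Approximate first integrals}]\label{thm:integral}
Let $\cV$ and $\omega$ be as in Theorem \ref{thm:sub} or in Theorem \ref{thm:one}. For every $N>0$ there is an elliptic $A\in OPS^M$ such that $[\cK,A]\in OPS^{-N}$.
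\end{theorem}

\subsection{Ideas of the proof}

If $A$ is as in Theorem \ref{thm:integral} and $N$ is large, then $A^ku$ solves the same equation as $u$, up to a source which stays bounded in $L^2$. Hence $\|u(t)\|_{H^{kM}}$ grows at most linearly for every $k$, and interpolation gives \eqref{growth} as in \cite{Mon}.

To find $A$, we use that commuting with an operator $G$ of order less than one lowers the order. Modulo $OPS^{-N}$, the exponential of $\ad_G=[G,\cdot\,]$ is therefore a finite sum, and it preserves commutators. We never need the operator $e^G$, so $G$ need not be skew-adjoint and $A$ need not be self-adjoint. Hypothesis ${\bf (H1)}$ enters only through the well posedness of \eqref{cauchy} and the conservation of the $L^2$ norm.

The homological equations that we solve are those of \cite{Mon,BGMR}. Building formal integrals by Lie series is classical in mechanics \cite{Dep,GG}.

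\subsubsection{The case $M<1$}

Here the whole of $\cV$ is a perturbation of $\omega\cdot\pa_\vphi$. Averaging in $\vphi$ formally replaces $-\ii\cV$ by a time independent operator $Z$. There is no need to remove the dependence on $x$, because $Z$ is elliptic and commutes with itself. In other words, $A$ is a corrected energy. Effective Hamiltonians play the same role in the theory of prethermalization \cite{ADHH,EHD,GL}.

\subsubsection{The case $M=1$}

On positive and on negative Fourier modes, the principal part of $\cK$ is a vector field on $\T^{\nu+1}$. As in \cite{Mon}, we straighten each of the two fields by a change of the variable $x$. The same averaging, now in $(\vphi,x)$, yields a Fourier multiplier $Z$, which commutes with $D$. Thus $A$ is a corrected momentum.

The straightening requires the theorem of Arnold and Moser \cite{Arn,Mos} at a single fixed frequency, and we prove what we need in the appendix. The rotation number to be prescribed is given in advance by the formula \eqref{defmu}, which is modelled on the min-max formula for Ma\~n\'e's critical value \cite{CIPP}. It is visibly Lipschitz in $\omega$, so no dependence on parameters has to be followed through the iteration.

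\smallskip

Section \ref{sec:tools} lists the standard facts we use and proves the averaging lemma. Theorem \ref{thm:integral} is proved in Section \ref{sec:sub} for $M<1$ and in Section \ref{sec:one} for $M=1$. Section \ref{sec:growth} deduces Theorems \ref{thm:sub} and \ref{thm:one}.

\section{Pseudo-differential operators and Lie series}\label{sec:tools}

\subsection{Standard facts}

Let $\Pi_+$ and $\Pi_-$ be the projections on the Fourier modes $\xi\ge0$ and $\xi<0$. They belong to $OPS^0$, with symbols $\chi_\pm(\xi)$ which are constant on $\xi\geq1$ and on $\xi\leq-1$. We use the following facts, in which $\vphi$ is just a smooth parameter.
\begin{itemize}
\item[(P1)] An element of $OPS^m$ is bounded from $H^{s+m}$ to $H^s$ for every $s\in\R$, uniformly in $\vphi$.
\item[(P2)] If $a\in S^m$ and $b\in S^{m'}$, then $\Op(a)\Op(b)\in OPS^{m+m'}$ has a symbol with asymptotic expansion $\sum_{n\ge0}(\ii^n n!)^{-1}\pa_\xi^na\,\pa_x^nb$. In particular
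$$
[OPS^m,OPS^{m'}]\subseteq OPS^{m+m'-1},\qquad [\Pi_\pm,OPS^m]\subseteq OPS^{-\infty}.
$$
\item[(P3)] Let $\alpha\in\mathcal C^\infty(\T^{\nu+1},\R)$ satisfy $1+\pa_x\alpha>0$, and let $(\Psi u)(\vphi,x):=u(\vphi,x+\alpha(\vphi,x))$. Then $\Psi\, OPS^m\,\Psi^{-1}=OPS^m$.
\item[(P4)] If $\cV\in OPS^1$ is self-adjoint, then for $s\ge0$ and $u_0\in H^s$ problem \eqref{cauchy} has a unique solution $u(t)=\cU(t,t_0)u_0$ in $\mathcal C^0(\R,H^s)$. The propagator $\cU(t,t_0)$ is bounded on $H^s$ and unitary on $L^2$.
\end{itemize}
For (P1) and (P2) see \cite{SV}. Property (P3) is the coordinate invariance of pseudo-differential operators, see \cite[Theorem 18.1.17]{Hor} and, for the periodic quantization, \cite{McL}. For (P4) see \cite[Section 0.8]{Tay}.

\subsection{The averaging lemma}

We consider a constant vector field $E$ on $\T^{\nu+1}$ and an averaging operator $\Av$ on symbols, of one of two types:
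\begin{itemize}
\item[(a)] $E=\omega\cdot\pa_\vphi$ with $\omega\in DC(\gamma,\tau)$, and $\Av$ is the mean value in $\vphi$;
\item[(b)] $E=\omega\cdot\pa_\vphi+\rho\,\pa_x$, where $(\omega,\rho)\in\R^{\nu+1}$ satisfies
\begin{equation}\label{melnikov}
|\omega\cdot\ell+\rho j|\ge\gamma\langle\ell\rangle^{-\tau}\qquad\forall(\ell,j)\in\Z^{\nu+1}\setminus\{0\},
\end{equation}
and $\Av$ is the mean value in $(\vphi,x)$.
\end{itemize}
We put $\Av\,\Op(a):=\Op(\Av\,a)$. In both cases $[E,\Op(a)]=\Op(Ea)$. For $r\in S^m$, the equation $Ea=\Av\,r-r$ has a solution $a\in S^m$, given by Fourier series in the averaged variables. Indeed, the Fourier coefficients of $r$ decay faster than any power in every seminorm of $S^m$, while the divisors are bounded below by a fixed power. Hence
\begin{equation}\label{homological}
\text{every }R\in OPS^m\text{ can be written as }\quad R=\Av\,R+[g,E],\qquad g\in OPS^m .
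\end{equation}

\begin{lemma}\label{lem:avg}
Let $\delta>0$, $W\in OPS^{1-\delta}$ and $N>0$. There is an operator $A$ such that $[E+W,A]\in OPS^{-N}$ and
$$
A=\Av\,W+OPS^{1-2\delta}\ \ \text{in case {\rm(a)}},\qquad A=D+OPS^{1-\delta}\ \ \text{in case {\rm(b)}}.
$$
\end{lemma}

\begin{proof}
Set $\fg_0:=\C E+OPS^1$ and $\fg_n:=OPS^{1-n\delta}$ for $n\ge1$. These spaces decrease with $n$, and $[\fg_j,\fg_k]\subseteq\fg_{j+k}$ by (P2). Fix an integer $J\ge2$ with $1-J\delta\le-N$. For $G\in\fg_1$ define
$$
T_G:=\sum_{k=0}^{J-1}\frac1{k!}\,\ad_G^k .
$$
Let $X,Y\in\fg_0$. By the Leibniz rule, $T_G[X,Y]$ is the sum of $\frac1{j!\,k!}[\ad_G^jX,\ad_G^kY]$ over $j+k<J$. The other terms of $[T_GX,T_GY]$ have $j+k\ge J$, so
\begin{equation}\label{automorphism}
[T_GX,T_GY]=T_G[X,Y]+\fg_J .
\end{equation}

We claim that for each $n=1,\dots,J$ there are $G,Z\in\fg_1$ with $Z=\Av\,Z$ and
\begin{equation}\label{induction}
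R:=E+W-T_G(E+Z)\in\fg_n .
\end{equation}
For $n=1$ take $G=Z=0$, so that $R=W$. Suppose that \eqref{induction} holds. By \eqref{homological}, $R=z+[g,E]$ with $z=\Av\,R$ and $z,g\in\fg_n$. Expanding the sum, we find
$$
T_{G+g}(E+Z+z)=T_G(E+Z)+z+[g,E]+\fg_{n+1},
$$
because every other new term is an iterated commutator with one entry equal to $g$ or $z$ and a further entry in $\fg_1$. Thus $G+g$ and $Z+z$ satisfy \eqref{induction} with $n+1$ in place of $n$, and the claim follows. The first step has $z=\Av\,W$ and the later ones have $z\in\fg_2$. So for $n=J$ we have $Z=\Av\,W+\fg_2$ and $R\in\fg_J$.

In case (a), $Z$ is independent of $\vphi$, and we put $Y:=Z$. In case (b), $Z$ is a Fourier multiplier independent of $\vphi$, and we put $Y:=D$. In both cases $[E+Z,Y]=0$. The operator $A:=T_GY$ has the stated form, and by \eqref{automorphism}
$$
[E+W,A]=[T_G(E+Z),T_GY]+[R,A]\in\fg_J\subseteq OPS^{-N}.\qedhere
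$$
\end{proof}

\section{Approximate first integrals: the case $0<M<1$}\label{sec:sub}

Apply Lemma \ref{lem:avg}, case (a), with $W=-\ii\cV$ and $\delta=1-M$. Then $E+W=\cK$, so $[\cK,A]\in OPS^{-N}$. Moreover, by ${\bf (H2)}$,
$$
A=-\ii\,(\Av\,V)(x)\,|D|^M+OPS^{M-\min\{\fe,\,1-M\}} .
$$
Since $\Av\,V\ge\inf V>0$, the operator $A$ is elliptic of order $M$. This proves Theorem \ref{thm:integral} for $M<1$. \qed

\begin{remark}
We used only that $\cV\in OPS^M$ has an elliptic time average. Neither this argument nor the one in Section \ref{sec:growth} depends on the space dimension. So Theorem \ref{thm:sub} holds on $\T^d$ for every self-adjoint $\cV\in OPS^M$, $0<M<1$, with elliptic time average. For instance, $V$ may change sign as long as $\Av\,V$ does not vanish.
\end{remark}

\section{Approximate first integrals: the case $M=1$}\label{sec:one}

\subsection{The highest order and the choice of the frequencies}

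Fix $r>0$ such that $\Omega\subseteq B_r:=\{|\omega|\le r\}$, and set
$$
\kappa:=\frac1{4(r+1)},\qquad \cA:=\big\{\alpha\in\mathcal C^\infty(\T^{\nu+1},\R):\ |\nabla_{\vphi,x}\alpha|\le\kappa\ \text{everywhere}\big\}.
$$
For $\omega\in\R^\nu$ define
\begin{equation}\label{defmu}
F_\omega[\alpha]:=\omega\cdot\pa_\vphi\alpha+V(1+\pa_x\alpha),\qquad \mu(\omega):=\sup_{\alpha\in\cA}\ \min_{\T^{\nu+1}}F_\omega[\alpha].
\end{equation}

\begin{lemma}\label{lem:mu}
For every $\alpha\in\cA$ one has $\min F_\omega[\alpha]\le\mu(\omega)\le\max F_\omega[\alpha]$. Moreover $|\mu-1|\le\e\max|P|$, and $\mu$ is Lipschitz with constant $\kappa$.
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'\in\cA$. At a maximum point of $\alpha-\alpha'$ the two gradients agree, so $F_\omega[\alpha']=F_\omega[\alpha]$ there. Hence $\min F_\omega[\alpha']\le\max F_\omega[\alpha]$, which gives the first assertion. The choice $\alpha=0$ gives the second. Finally $|F_\omega[\alpha]-F_{\omega'}[\alpha]|\le\kappa|\omega-\omega'|$, and this bound passes to the minimum and to the supremum.
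\end{proof}

We define the closed set $\cG$ and the Borel set $\Omega_{\gamma,\tau}$ by
\begin{equation}\label{defOmega}
\cG:=\big\{\omega\in\R^\nu:\ \eqref{melnikov}\text{ holds with }\rho=\mu(\omega)\big\},\qquad \Omega_{\gamma,\tau}:=\Omega\cap\cG\cap(-\cG).
\end{equation}
Let $\delta_0$ be the constant given by Proposition \ref{prop:kam} for our $\kappa$, decreased if necessary so that $\delta_0\max|P|\le\frac12$. From now on $\e\gamma^{-1}\le\delta_0$. In particular $\mu\ge\frac12$.

\begin{proposition}\label{prop:straight}
$(i)$ For every $\omega\in\cG$ there is $\alpha\in\cA$ such that $F_\omega[\alpha]\equiv\mu(\omega)$.

\noindent
$(ii)$ $|\Omega\setminus\Omega_{\gamma,\tau}|\le C_0\gamma$, where $C_0$ depends only on $\nu,\tau,r$.
\end{proposition}

\begin{proof}
$(i)$ Proposition \ref{prop:kam}, applied with $\rho=\mu(\omega)$, gives $\alpha\in\cA$ and $m\in\R$ such that
$$
F_\omega[\alpha]-\mu(\omega)=(1-m)(1+\pa_x\alpha).
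$$
By Lemma \ref{lem:mu} the left hand side vanishes somewhere. Since $1+\pa_x\alpha>0$, we get $m=1$.

$(ii)$ It is enough to estimate $|B_r\setminus\cG|$, and we may assume $\gamma\le\frac12$. The conditions \eqref{melnikov} with $\ell=0$ then hold, because $\mu\ge\frac12$. Suppose that the condition indexed by $(\ell,j)$, $\ell\neq0$, fails at some point of $B_r$. Then $|j|\le2(r+1)|\ell|$, and so $\kappa|j|\le|\ell|/2$. Therefore $\omega\cdot\ell+j\mu(\omega)$ increases at rate at least $|\ell|/2$ along every line parallel to $\ell$. On each such line the condition fails on a set of length at most $4\gamma|\ell|^{-\tau-1}$. By Fubini's theorem, and since only $O(|\ell|)$ values of $j$ occur for each $\ell$,
$$
|B_r\setminus\cG|\le C\gamma\sum_{\ell\ne0}|\ell|^{-\tau}.
$$
The series converges because $\tau>\nu$.
\end{proof}

\begin{remark}\label{rem:compare}
At the frequencies retained in \cite[Section 4]{Mon} there are smooth functions $\widetilde\alpha_\pm=O(\e\gamma^{-1})$ and constants $\lambda_\pm$ such that $F_{\mp\omega}[\widetilde\alpha_\pm]\equiv\lambda_\pm$ and $(\omega,\lambda_\pm)$ satisfies \eqref{melnikov}. For small $\e\gamma^{-1}$ we have $\widetilde\alpha_\pm\in\cA$, so Lemma \ref{lem:mu} gives $\lambda_\pm=\mu(\mp\omega)$. These frequencies therefore belong to $\Omega_{\gamma,\tau}$.
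\end{remark}

\subsection{Proof of Theorem \ref{thm:integral} for $M=1$}

Let $\omega\in\Omega_{\gamma,\tau}$. Since $\ii|D|=\pa_x(\Pi_+-\Pi_-)$, for either choice of sign we have
\begin{equation}\label{split}
\cK=\cK_\pm\pm2V\pa_x\Pi_\mp,\qquad \cK_\pm:=\omega\cdot\pa_\vphi\mp V\pa_x-\ii\cW .
\end{equation}
Fix a sign and put $\omega':=\mp\omega\in\cG$. Let $\alpha$ be given by Proposition \ref{prop:straight}-$(i)$ for $\omega'$, and let $\Psi$ be the change of variable in (P3). By the chain rule,
$$
(\omega'\cdot\pa_\vphi+V\pa_x)\Psi=\Psi E,\qquad E:=\omega'\cdot\pa_\vphi+\mu(\omega')\pa_x .
$$
Consequently
$$
\mp\Psi^{-1}\cK_\pm\Psi=E+W,\qquad W:=\pm\ii\,\Psi^{-1}\cW\Psi\in OPS^{1-\fe}.
$$
Let $A'$ be the operator given by Lemma \ref{lem:avg}, case (b), with $\delta=\fe$, and put $A_\pm:=\Psi A'\Psi^{-1}$. By (P3),
$$
[\cK_\pm,A_\pm]\in OPS^{-N},\qquad A_\pm=(1+\pa_x\alpha)^{-1}D+OPS^{1-\fe}.
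$$
In particular $A_\pm=\Op(a_\pm)$ is elliptic of order one. We define
$$
A:=A_+\Pi_++A_-\Pi_- .
$$
Its symbol $a_+\chi_++a_-\chi_-$ equals $a_\pm$ for $\pm\xi\ge1$, so $A$ is elliptic. The projections commute with $\omega\cdot\pa_\vphi$ and, modulo $OPS^{-\infty}$, with all pseudo-differential operators. As $\Pi_+\Pi_-=0$, the term $2V\pa_x\Pi_\mp$ in \eqref{split} has a smoothing commutator with $A_\pm\Pi_\pm$. Hence
$$
[\cK,A]=[\cK_+,A_+]\Pi_++[\cK_-,A_-]\Pi_-+OPS^{-\infty},
$$
and this belongs to $OPS^{-N}$. \qed

\section{Proof of Theorems \ref{thm:sub}, \ref{thm:one}}\label{sec:growth}

Existence and uniqueness are given by (P4), and the measure estimate is Proposition \ref{prop:straight}-$(ii)$. It remains to prove \eqref{growth}. Fix an integer $k\ge1$, and let $A=\Op(a)$ be given by Theorem \ref{thm:integral} with $N=k$. The constants below do not depend on $\vphi,t,t_0,u_0$.

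By ellipticity there is $b\in S^{-M}$ with $b=1/a$ for large $|\xi|$, and then $\Op(b)A={\rm Id}+OPS^{-1}$ by (P2). As $M\le1$, (P1) gives $\|u\|_{H^{s+M}}\le C_s(\|Au\|_{H^s}+\|u\|_{H^s})$. Iterating this inequality, and using (P1) for the upper bound, we obtain
\begin{equation}\label{norms}
C^{-1}\|u\|_{H^{kM}}\le\sum_{j=0}^k\|A(\vphi)^ju\|_{L^2}\le C\|u\|_{H^{kM}} .
\end{equation}

Let $u$ be the solution of \eqref{cauchy} with a smooth datum $u_0$. For $0\le j\le k$, the function $w_j(t):=A(\omega t)^ju(t)$ solves
$$
\pa_tw_j=\ii\cV(\omega t)w_j+B_j(\omega t)u,\qquad B_j:=[\cK,A^j]=\sum_{n=0}^{j-1}A^n[\cK,A]A^{j-1-n}\in OPS^0 .
$$
Since the propagator is unitary on $L^2$, Duhamel's formula gives
$$
\|w_j(t)\|_{L^2}\le\|w_j(t_0)\|_{L^2}+C|t-t_0|\,\|u_0\|_{L^2}.
$$
By \eqref{norms} and density, the norm of $\cU(t,t_0)$ on $H^{kM}$ is at most $C(1+|t-t_0|)$. Its norm on $L^2$ is one. By interpolation,
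$$
\|u(t)\|_{H^s}\le C\,(1+|t-t_0|)^{s/(kM)}\,\|u_0\|_{H^s},\qquad 0\le s\le kM .
$$
Choosing $k$ with $kM\ge\max\{s,s/\eta\}$ proves \eqref{growth}. \qed

\section{Appendix: a quasi-periodic transport equation}

The following is a special case of the theorem of Arnold and Moser with a modifying term \cite{Arn,Mos}; see \cite{Pos,FGMP,Pau} for other versions and proofs. We combine Moser's approximation by analytic functions with a Newton step of the kind used in \cite{SZ,LM}.

\begin{proposition}\label{prop:kam}
Let $P\in\mathcal C^\infty(\T^{\nu+1},\R)$ and $0<\kappa\le\frac12$. There is $\delta_0\in(0,1)$, depending only on $\nu,\tau,\kappa,P$, such that if $\e\gamma^{-1}\le\delta_0$ and $(\omega,\rho)$ satisfies \eqref{melnikov}, then the equation
\begin{equation}\label{transport}
\omega\cdot\pa_\vphi\alpha+(m+\e P)(1+\pa_x\alpha)=\rho
\end{equation}
has a solution $m\in\R$, $\alpha\in\mathcal C^\infty(\T^{\nu+1},\R)$ with $|\nabla\alpha|\le\kappa$.
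\end{proposition}

\begin{proof}
Put $\zeta:=\e\gamma^{-1}$, $\theta:=(\vphi,y)$ and $L:=\gamma^{-1}(\omega\cdot\pa_\vphi+\rho\,\pa_y)$. We first find $c\in\R$ and a smooth real function $\beta$ with $|\nabla\beta|\le\kappa/2$ such that
\begin{equation}\label{inverse}
L\beta+c=\zeta P(\vphi,y+\beta).
\end{equation}
The constants $C$ depend only on $\nu,\tau,P$, and the constants $C_s$ also on $s$.

\smallskip
\noindent{\sc Preliminaries.} We work with holomorphic periodic functions which are real for real arguments, and write $\|\cdot\|_\sigma$ for the supremum on the strip $|{\rm Im}\,\theta|<\sigma\le2$. If $g$ has zero mean, then $|\widehat g_k|\le e^{-|k|\sigma}\|g\|_\sigma$ and \eqref{melnikov} show that the zero mean solution of $Lw=g$ satisfies
\begin{equation}\label{divisors}
\|w\|_{\sigma/2}+\|\nabla w\|_{\sigma/2}\le C\|g\|_\sigma\sum_{k\in\Z^{\nu+1}}\langle k\rangle^{\tau+1}e^{-|k|\sigma/2}\le C\sigma^{1-p}\|g\|_\sigma,
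\end{equation}
where $p:=\tau+\nu+3$. Let $\sigma_n:=2^{-n}$, and let $f_n$ be the Fourier sum of $\zeta P$ over $|k|\le2^n$. On the strip of width $2\sigma_n$ we have $|e^{\ii k\cdot\theta}|\le e^4$ for $|k|\le2^{n+1}$. As $P$ is smooth, for every $s>0$
\begin{equation}\label{approx}
\|f_0\|_1\le C\zeta,\qquad\|\pa_x^2f_n\|_{2\sigma_n}\le C,\qquad\|f_{n+1}-f_n\|_{2\sigma_n}\le C_s\zeta\sigma_n^s .
\end{equation}
We abbreviate $f\{\beta\}:=f(\vphi,y+\beta)$. If $\|\nabla\beta\|_\sigma\le\frac14$, then $|{\rm Im}\,\beta|\le\frac14|{\rm Im}\,\theta|$, so the map $\theta\mapsto(\vphi,y+\beta)$ sends the strip of width $\sigma$ into the strip of width $2\sigma$.

\smallskip
\noindent{\sc The iteration.} Starting from $\beta_0=0$ and $c_0=0$, we construct $\beta_n$ and $c_n\in\R$ such that the error $e_n:=L\beta_n+c_n-f_n\{\beta_n\}$ satisfies
\begin{equation}\label{hyp}
\|\nabla\beta_n\|_{\sigma_n}\le\kappa/2,\qquad d_n:=\|e_n\|_{\sigma_n}\le\sqrt\zeta\,\sigma_n^{2p+1}.
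\end{equation}
For $n=0$ and small $\zeta$ this follows from \eqref{approx}. Assume \eqref{hyp} up to the index $n$, and let $q:=1+\pa_y\beta_n$, so that $\|q-1\|_{\sigma_n}\le\frac14$. Choose $b\in\R$ such that $(e_n+b)/q$ has zero mean. Since $q>0$ on the real torus, $|b|\le d_n$. Let $w$ be the zero mean solution of $Lw=-(e_n+b)/q$, and set
$$
v_n:=qw,\qquad\beta_{n+1}:=\beta_n+v_n,\qquad c_{n+1}:=c_n+b .
$$
By \eqref{divisors} and Cauchy's estimate for $\nabla q$,
\begin{equation}\label{step}
\|w\|_{\sigma_{n+1}}+\|v_n\|_{\sigma_{n+1}}+\|\nabla v_n\|_{\sigma_{n+1}}\le C\sigma_n^{-p}d_n .
\end{equation}
Summing over the steps, $\|\nabla\beta_{n+1}\|_{\sigma_{n+1}}\le C\sqrt\zeta\le\kappa/2$ for small $\zeta$.

Differentiating the definition of $e_n$ gives $Lq=\pa_ye_n+q\,(\pa_xf_n)\{\beta_n\}$. Hence
$$
Lv_n=-(e_n+b)+w\,\pa_ye_n+v_n\,(\pa_xf_n)\{\beta_n\},
$$
and therefore
$$
e_{n+1}=w\,\pa_ye_n-\Big(f_n\{\beta_n+v_n\}-f_n\{\beta_n\}-v_n\,(\pa_xf_n)\{\beta_n\}\Big)-(f_{n+1}-f_n)\{\beta_{n+1}\}.
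$$
We bound the first term by \eqref{step} and Cauchy's estimate. For the second we use \eqref{step} and Taylor's formula in the convex strip of width $2\sigma_n$. Together with \eqref{approx} this gives
\begin{equation}\label{recursion}
d_{n+1}\le C\sigma_n^{-2p}d_n^2+C_s\zeta\sigma_n^s\qquad\text{for every }s>0 .
\end{equation}
With $s=2p+1$ we get $d_{n+1}\le C\zeta\sigma_n^{2p+1}\le\sqrt\zeta\,\sigma_{n+1}^{2p+1}$ for small $\zeta$. The smallness conditions on $\zeta$ do not depend on $n$, so \eqref{hyp} holds for all $n$.

\smallskip
\noindent{\sc Convergence.} Fix $s>0$. By \eqref{hyp} and \eqref{recursion}, the numbers $t_n:=\sigma_n^{-s}d_n$ satisfy $t_{n+1}\le2^s(C\sigma_nt_n+C_s)$. Since $2^sC\sigma_n\le\frac12$ for large $n$, they are bounded. Thus $d_n=O(\sigma_n^s)$ for every $s$. By \eqref{step} and Cauchy's estimates, $\sum v_n$ converges in $\mathcal C^\infty(\T^{\nu+1})$. The sequence $c_n$ converges as well, and $f_n\to\zeta P$ uniformly. The limits $\beta$ and $c$ solve \eqref{inverse}.

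\smallskip
\noindent{\sc Conclusion.} The map $\Phi(\vphi,y):=(\vphi,y+\beta)$ is a diffeomorphism, with inverse of the form $(\vphi,x+\alpha)$. Differentiating $\beta+\alpha\circ\Phi=0$ gives $(\nabla\alpha)\circ\Phi=-\nabla\beta/(1+\pa_y\beta)$, so $|\nabla\alpha|\le\kappa$. With $m:=\rho-\gamma c$, equation \eqref{inverse} reads $\gamma L(y+\beta)=m+\e P\circ\Phi$. Applying $\gamma L$ to the identity $y=y+\beta+\alpha(\vphi,y+\beta)$ now yields \eqref{transport}.
\end{proof}

\end{document}
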